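\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theo}{Theorem}[section]
\newtheorem{coro}[theo]{Corollary}
\newtheorem{lem}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}

\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Hy}{\mathbb H}
\newcommand{\Sp}{\mathbb S}
\newcommand{\E}{\mathcal E}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\SO}{SO}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title[Ergodicity of unipotent frame flows]{A short proof of the ergodicity of unipotent frame flows for hyperbolic manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Consider a hyperbolic manifold with Zariski-dense fundamental group and finite Bowen--Margulis--Sullivan measure. Maucourant and Schapira proved that a unipotent group acts ergodically on its frame bundle, for this measure and for the Burger--Roblin measure, when its codimension in the horospherical group is less than the critical exponent. We give a short proof. The pigeonhole principle shows that the Burger--Roblin measure is conservative, and a small rotation of a recurrent orbit shows that conservativity implies ergodicity. The same rotation gives their topological transitivity theorem. For the Burger--Roblin measure, the argument also covers groups of divergence type and, combined with a recurrence theorem of Dufloux, the critical case for convex-cocompact groups.
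\end{abstract}

\maketitle

\section{Introduction}

\subsection{Problem and State of the art}

Throughout, $\Gamma$ is a discrete Zariski-dense subgroup of $G=\SO_o(d,1)$, $d\ge3$, with critical exponent $\delta$. The quotient $X=\Gamma\backslash G$ is the oriented frame bundle of $\Gamma\backslash\Hy^d$. The stable horospherical group $N\simeq\R^{d-1}$ acts on $X$, and we fix a nontrivial connected subgroup $U$ of $N$.

The space $X$ carries the Bowen--Margulis--Sullivan measure $\mu$, preserved by the frame flow, and the Burger--Roblin measure $\lambda$, preserved by $N$. We ask when they are \emph{$U$-ergodic}, meaning that every $U$-invariant Borel set is null or conull. The question makes sense for $\mu$, although $U$ need not preserve its class.

\subsubsection{Full horospherical group}

The earlier proofs use the following result, and so does ours.

\begin{theo}[Winter {\cite[Theorem 1.2]{Winter}}]\label{winter}
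If $\mu$ is finite, then $\lambda$ is $N$-ergodic.
\end{theo}

Winter works with manifolds, that is, with torsion-free groups. Kim \cite[Theorem 1.13]{Kim} obtains the same conclusion for every Zariski-dense discrete subgroup of $G$ of divergence type. (His ergodic decomposition has a single term here, because the minimal parabolic subgroup of $G$ is connected.) Torsion plays no role in our arguments.

\subsubsection{The theorems of Mohammadi--Oh and Maucourant--Schapira}

Mohammadi and Oh \cite{MO} proved that $\lambda$ is $U$-ergodic when $d=3$, $\Gamma$ is convex-cocompact and $\delta>1$. The main step is a ``window theorem'' for Hopf ratio averages. Maucourant and Schapira \cite{MS} treated all dimensions and all groups with finite $\mu$, under the condition $\delta+\dim U>d-1$. They build a self-coupling of $\mu$ carried by pairs of frames on a common $U$-orbit, and control its marginals by estimates on radial projections and on Grassmannians. Their theorem is applied, for instance, in \cite{LO,Miller}. They also prove that $\lambda$ is dissipative when $\mu$ is finite and $\delta+\dim U<d-1$.

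\subsubsection{The critical case}

When $\Gamma$ is convex-cocompact and $\delta+\dim U=d-1$, Dufloux showed that $\mu$ is dissipative \cite{D1} while $\lambda$ is recurrent \cite{D2}. He left the ergodicity of $\lambda$ open.

\subsection{Results}

\subsubsection{Topological properties}

Let $\E\subset X$ be the set of frames whose forward endpoint lies in the limit set.

\begin{theo}[{\cite[Theorem 1.2]{MS}}]\label{top}
Any two nonempty open subsets of $\E$ are met by a common $U$-orbit.
\end{theo}

\subsubsection{Ergodic properties}

Our main purpose is a new proof of the following statement.

\begin{theo}[{\cite[Theorem 1.3]{MS}}]\label{main}
Suppose that $\mu$ is finite and that $\delta+\dim U>d-1$. Then $\lambda$ and $\mu$ are $U$-ergodic.
\end{theo}

Call $\lambda$ \emph{$U$-conservative} if every Borel set of positive measure meets its translates by arbitrarily large elements of $U$. The central observation involves neither $\delta$ nor $\mu$.

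\begin{theo}\label{shear}
If $\lambda$ is $U$-conservative, then every $U$-invariant Borel set agrees with an $N$-invariant Borel set up to a $\lambda$-null set.
\end{theo}

We also obtain two cases of ergodicity that we have not found in the literature.

\begin{coro}\label{more}
The measure $\lambda$ is $U$-ergodic in each of the following cases:
\begin{enumerate}
\item $\Gamma$ is of divergence type and $\delta+\dim U>d-1$;
\item $\Gamma$ is convex-cocompact and $\delta+\dim U=d-1$.
\end{enumerate}
\end{coro}

Case (2) answers Dufloux's question. The theorem of \cite{MO} has also been stated as ``ergodic if and only if $\delta>1$'', which conflicts with (2) at $\delta=1$. Its current arXiv version asserts only the ``if'' part; see also the discussion in \cite[\S1.2]{D1}.

\subsection{Overview of the proofs}

\subsubsection{Topological transitivity}

Suppose that a frame $x$ comes back close to itself after a long translation $u\in U$. Rotate $x$ by an angle of order $1/|u|$. The starting point hardly moves, but the far end of the orbit moves by an amount of order $1$, transversally to $U$, and this displacement can be prescribed. So $U$-orbits can imitate $N$-orbits.

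\subsubsection{Ergodicity of $\lambda$ and $\mu$}

The proof of Theorem \ref{main} has three steps.

\begin{enumerate}
\item Flowing a compact set backwards for time $t$ multiplies its $\lambda$-measure by $e^{(d-1-\delta)t}$, and makes room for about $e^{t\dim U}$ translates along $U$. The pigeonhole principle then gives conservativity.
\item The measure $\lambda$ is invariant under rotations of the frame. By Lebesgue's density theorem, the rotation above can therefore be chosen to keep both ends of the orbit in a given Borel set. This gives Theorem \ref{shear}, and hence the ergodicity of $\lambda$.
\item By Marstrand's projection theorem, a $U$-invariant $\lambda$-null set is $\mu$-null. So $\mu$ is ergodic too.
\end{enumerate}

There is no window theorem, no coupling, no radial projection, and no separate treatment of $d=3$. Apart from Theorem \ref{winter} and the construction of the measures, we use only textbook results, and the ergodicity of $\lambda$ needs no projection theorem.

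The plan of deducing $N$-invariance from conservativity by shearing is that of Mohammadi and Oh, who follow Margulis and Ratner. They perturb along the opposite horospherical group, where $\lambda$ is singular. We perturb by rotations, through the computation behind Mautner's phenomenon \cite{Mautner} for the Euclidean group. Rotations are also used in \cite{MS}, to align two frames on one $U$-orbit, and Lemma \ref{return} is in the spirit of Schmidt's essential values \cite{Schmidt}. What is new is the counting in step (1) and the density argument in step (2). Step (3) is the easier half of the comparison of $\lambda$ and $\mu$ in \cite{MS} (see also \cite{MO,D1}), and we prove it in full.

\subsection{Organization of the paper}

Section \ref{setup} fixes notation. Theorem \ref{top} is proved in Section \ref{sectop}, which is not used afterwards. Section \ref{secBR} contains steps (1) and (2), and Section \ref{secBMS} contains step (3).

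\section{Setup and Notations}\label{setup}

\subsection{Lie groups, Iwasawa decomposition}

Put $D=d-1\ge2$. Write $G=KAN$, where $K$ fixes a point $o\in\Hy^d$ and $A=\{a_t\}$ acts on the right as the frame flow. Let $M$ be the centralizer of $A$ in $K$. We identify $M$ with $\SO(D)$ and write $N=\{n_v:v\in\R^D\}$, so that
\begin{equation}\label{comm}
n_vn_w=n_{v+w},\qquad n_vm=m\,n_{m^{-1}v},\qquad a_{-t}n_v=n_{e^{-t}v}\,a_{-t}.
\end{equation}
We regard $U$ as a linear subspace of $\R^D$, and set
\[
k=\dim U,\qquad V=U^\perp,\qquad q=\dim V=D-k.
\]
The condition $\delta+\dim U>d-1$ thus reads $\delta>q$.

The operator norm defines a bi-invariant distance $\|m-m'\|$ on $M$. Let $M_r$ be the open ball of radius $r$ about the identity. Its Haar measure $|M_r|$ is comparable to $\min(r,1)^{\dim M}$, so Lebesgue's density theorem holds for these balls.

\begin{lem}\label{rotation}
Let $h\in V$ and $u\in U$ with $|u|>|h|$. There is $m\in M$ such that $m^{-1}u\in h+U$ and $\|m-1\|\le 2|h|/|u|$.
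\end{lem}

\begin{proof}
If $h=0$, take $m=1$. Otherwise let $m^{-1}$ turn $u$ towards $h$, in the plane they span, by the angle $\theta=\arcsin(|h|/|u|)$. Then $m^{-1}u=(\cos\theta)u+h$ and $\|m-1\|\le\theta\le2|h|/|u|$.
\end{proof}

\subsection{Geometry}

We use the ball model, with centre $o$ and boundary $\Sp^D$. For $g\in G$, let $g^\pm\in\Sp^D$ be the limit of $ga_to$ as $t\to\pm\infty$. Right multiplication by $MAN$ fixes $g^+$, right multiplication by $MA$ fixes $g^-$, and $v\mapsto(gn_v)^-$ is a diffeomorphism from $\R^D$ onto $\Sp^D\setminus\{g^+\}$. If $\Lambda_\Gamma$ denotes the limit set, then $\E=\{\Gamma g:g^+\in\Lambda_\Gamma\}$ is closed and $MAN$-invariant.

The function $\rho(\Gamma g)=\dist(go,\Gamma o)$ is proper on $X$, and $|\rho(xa_t)-\rho(x)|\le|t|$. For $\xi\in\Sp^D$, let $\xi_t$ be the point of the ray $[o,\xi)$ at distance $t$ from $o$. Rays with a common endpoint stay a bounded distance apart, so
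\begin{equation}\label{rays}
\rho(\Gamma ga_t)=\dist(\xi_t,\Gamma o)+O_g(1)\qquad(t\ge0,\ \xi=g^+).
\end{equation}
The point $\xi$ is \emph{radial} if $\dist(\xi_t,\Gamma o)$ does not tend to infinity.

\section{Topological dynamics of unipotent frame flows}\label{sectop}

\subsection{Dense leaves and returns along $U$}

\begin{lem}\label{dense}
Some $N$-orbit is dense in $\E$.
\end{lem}

\begin{proof}
The group $\Gamma$ contains a Zariski-dense Schottky subgroup $\Gamma_0$ \cite[\S4]{Benoist}. It is convex-cocompact, so Theorem \ref{winter} applies to it. Hence some $N$-orbit is dense in the support of its Burger--Roblin measure: the closure of some $\Gamma_0g_0N$ is $\{g:g^+\in\Lambda_{\Gamma_0}\}$. The closure of $\Gamma g_0N$ then contains every $g$ with $g^+\in\Gamma\Lambda_{\Gamma_0}$, and $\Gamma\Lambda_{\Gamma_0}$ is dense in $\Lambda_\Gamma$.
\end{proof}

\begin{lem}\label{nonwandering}
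For every $z\in\E$ there are $x_i\in\E$ and $u_i\in U$ such that $|u_i|\to\infty$, $x_i\to z$ and $x_in_{u_i}\to z$.
\end{lem}

\begin{proof}
The set $W$ of such $z$ is closed, and it is $N$-invariant because $N$ is abelian. Let $xN$ be dense in $\E$. As $\Gamma$ is countable, an $A$-orbit meets $xN$ for only countably many times. So each compact set $\{xn_v:|v|\le R\}$ is nowhere dense in $\E$, and there are $v_i$ with $|v_i|\to\infty$ and $xn_{v_i}\to x$.

Choose $m_i\in M$ with $u_i=m_i^{-1}v_i\in U$, and pass to a subsequence with $m_i\to m$. Both $xm_i$ and $xm_in_{u_i}=xn_{v_i}m_i$ tend to $xm$. Thus $W$ contains the dense set $xmN=xNm$.
\end{proof}

\subsection{Proof of Theorem \ref{top}}

Let $O,O'\subset\E$ be open and nonempty. By Lemma \ref{dense}, there are $z\in O$ and $v\in\R^D$ with $zn_v\in O'$. Take $x_i,u_i$ as in Lemma \ref{nonwandering}. Lemma \ref{rotation}, applied to the $V$-component of $v$, gives $m_i\to1$ with $m_i^{-1}u_i\in v+U$. The frames
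\[
x_in_{u_i}m_i=x_im_in_{m_i^{-1}u_i}\qquad\text{and}\qquad x_im_in_v
\]
lie on the same $U$-orbit. The first tends to $z\in O$ and the second to $zn_v\in O'$.\qed

\section{Measurable dynamics}\label{secBR}

\subsection{Measures}

We recall the standard constructions; see \cite{Sullivan,Roblin,Winter}. Let $\beta_\xi(p,p')=\lim_{t\to\infty}(\dist(p,\xi_t)-\dist(p',\xi_t))$ be the Busemann cocycle. The Patterson--Sullivan measure $\nu$ is a probability measure with support $\Lambda_\Gamma$ such that the measures
\[
d\nu_p(\xi)=e^{\delta\beta_\xi(o,p)}\,d\nu(\xi),\qquad p\in\Hy^d,
\]
satisfy $\gamma_*\nu_p=\nu_{\gamma p}$ for $\gamma\in\Gamma$.

Fix a Borel map $s:\Sp^D\to K$ with $s(\xi)^+=\xi$. Each $g\in G$ can be written uniquely as $g=s(\xi)a_tn_vm$, and then $\xi=g^+$. Let $\sigma_{\xi,t}$ be the pull-back of $\nu$ to $\R^D$ by the diffeomorphism $v\mapsto(s(\xi)a_tn_v)^-$. Up to normalization, $\lambda$ and $\mu$ are the Radon measures on $X$ induced by the following $\Gamma$-invariant measures on $G$:
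\begin{align}
d\tilde\lambda(g)&=e^{\delta t}\,d\nu(\xi)\,dt\,dv\,dm,\label{BR}\\
d\tilde\mu(g)&=e^{\delta t+\delta\beta_{g^-}(o,go)}\,d\nu(\xi)\,dt\,d\sigma_{\xi,t}(v)\,dm.\label{BMS}
\end{align}
The measure $\mu$ is $A$-invariant. By \eqref{comm} and \eqref{BR}, $\lambda$ is $MN$-invariant and
\begin{equation}\label{scaling}
\lambda(Ea_{-t})=e^{(D-\delta)t}\lambda(E)\qquad\text{for Borel }E\subset X.
\end{equation}

A property of $g^+$ holds $\nu$-almost everywhere if and only if it holds $\tilde\lambda$-almost everywhere, and likewise for $\tilde\mu$. In particular, if $\mu$ is finite, then Poincar\'e recurrence and \eqref{rays} show that $\nu$-almost every point is radial.

\subsection{Conservativity of $\lambda$}

\begin{prop}\label{conservative}
If $\nu$-almost every point is radial and $\delta>q$, then $\lambda$ is $U$-conservative.
\end{prop}

\begin{proof}
Let $B$ be a Borel set and $R>0$ be such that $B\cap Bn_u=\emptyset$ for all $u\in U$ with $|u|\ge R$. We must show that $\lambda(B)=0$.

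Let $Q\subset X$ be compact. Put $Q'=\{xn_v:x\in Q,\ |v|\le1\}$, and $B_t=B\cap Qa_{-t}$ for $t\in\N$. The ball of radius $e^t$ in $U\simeq\R^k$ contains at least $ce^{kt}$ points of the lattice $R\Z^k$, with $c>0$ independent of $t$. As $u$ runs over these points, the sets $B_tn_u$ are pairwise disjoint and have measure $\lambda(B_t)$. By \eqref{comm}, they all lie in $Q'a_{-t}$. So \eqref{scaling} gives
\[
ce^{kt}\lambda(B_t)\le e^{(D-\delta)t}\lambda(Q').
\]
Since $D-k-\delta=q-\delta<0$, the series $\sum_t\lambda(B_t)$ converges. By the Borel--Cantelli lemma, almost every $x\in B$ satisfies $xa_t\in Q$ for only finitely many $t\in\N$.

Letting $Q$ exhaust $X$, we find that $\rho(xa_t)\to\infty$ for almost every $x\in B$. But the forward endpoint of $\lambda$-almost every frame is radial. By \eqref{rays}, $\lambda(B)=0$.
\end{proof}

\subsection{From conservativity to ergodicity}

In this subsection we use only that $\lambda$ is $\sigma$-finite and $MN$-invariant.

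\begin{lem}\label{return}
Suppose that $\lambda$ is $U$-conservative. Let $E$ be a Borel set with $\lambda(E)>0$, let $h\in V$ and let $\eps>0$. There are $z\in E$ and $w\in\R^D$ such that $zn_w\in E$ and $w$ is at distance less than $\eps$ from $h+U$.
\end{lem}

\begin{proof}
Put $C=2|h|+\eps$, and choose $\kappa>0$ such that $|M_{\eps r}|\ge2\kappa|M_{Cr}|$ for all $r>0$. For $x\in X$, let $E_x=\{m\in M:xm\in E\}$.

Apply Lebesgue's density theorem to each $E_x$, and note that $E_{xm}=m^{-1}E_x$. By Fubini's theorem and the $M$-invariance of $\lambda$, the identity is a density point of $E_x$ for almost every $x\in E$. Hence there are $r_0>0$ and a Borel set $B\subset E$ of positive measure such that
\begin{equation}\label{density}
|M_{Cr}\setminus E_x|<\kappa|M_{Cr}|\qquad\text{for all }x\in B\text{ and }0<r\le r_0.
\end{equation}

By conservativity, there are $x\in B$ and $u\in U$ with $y=xn_u\in B$ and $|u|>\max(|h|,1/r_0)$. Put $r=1/|u|$. Lemma \ref{rotation} gives $m_0$ with $m_0^{-1}u\in h+U$ and $\|m_0-1\|\le2|h|r$. The ball $m_0M_{\eps r}$ lies in $M_{Cr}$ and has measure at least $2\kappa|M_{Cr}|$. By \eqref{density} for $x$ and for $y$, it contains some $m\in E_x\cap E_y$.

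Take $z=xm$ and $w=m^{-1}u$. Then $z\in E$, $zn_w=xn_um=ym\in E$, and
\[
|w-m_0^{-1}u|\le\|m-m_0\|\,|u|<\eps.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{shear}]
Let $F$ be a $U$-invariant Borel set, and let $f_j(x)$ be the average of $\mathbf 1_F(xn_v)$ over the ball $|v|\le1/j$ of $\R^D$. Fix $j$ and write $f=f_j$. This function is $U$-invariant because $N$ is abelian. There is also $L>0$ such that $|f(xn_v)-f(x)|\le L|v|$ for all $x$ and $v$.

Let $h\in V$. We claim that $f(xn_h)=f(x)$ almost everywhere. If not, after replacing $f$ by $-f$ if necessary, there are rationals $c$ and $\eps>0$ for which
\[
E=\{x:\ f(x)<c,\ \ f(xn_h)>c+L\eps\}
\]
has positive measure. With $z$ and $w$ given by Lemma \ref{return}, we get
\[
c>f(zn_w)\ge f(zn_h)-L\eps>c,
\]
which is absurd. This proves the claim.

By Lebesgue's density theorem along $N$-orbits and Fubini's theorem, $f_j\to\mathbf 1_F$ almost everywhere. So $\lambda(F\triangle Fn_h)=0$ for every $h\in V$, and hence for every $h\in\R^D$. By Fubini's theorem again, $F$ agrees almost everywhere with the $N$-invariant Borel set $\{x:xn_v\in F\text{ for almost every }v\}$.
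\end{proof}

\subsection{Ergodicity of $\lambda$}\label{ergBR}

Under the hypotheses of Theorem \ref{main}, $\lambda$ is $U$-conservative by Proposition \ref{conservative}. Theorems \ref{shear} and \ref{winter} then show that $\lambda$ is $U$-ergodic.

\begin{proof}[Proof of Corollary \ref{more}]
(1) If $\Gamma$ is of divergence type, then $\nu$-almost every point is radial \cite[Th\'eor\`eme 1.7]{Roblin}. Argue as above, with Kim's theorem in place of Winter's.

(2) In this case Dufloux \cite{D2} proves that, for $\lambda$-almost every $x$, there is a compact set $Q$ with $\int_U\mathbf 1_Q(xn_u)\,du=\infty$. Suppose that $B\cap Bn_u=\emptyset$ for all large $u\in U$. Then the time spent in $B$ by a $U$-orbit is bounded by a constant $c$. For every compact $Q$,
\[
\int_B\int_U\mathbf 1_Q(xn_u)\,du\,d\lambda(x)=\int_Q\int_U\mathbf 1_B(yn_{-u})\,du\,d\lambda(y)\le c\,\lambda(Q)<\infty.
\]
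Letting $Q$ exhaust $X$, we get $\lambda(B)=0$. So $\lambda$ is $U$-conservative, and Theorems \ref{shear} and \ref{winter} apply.
\end{proof}

\section{Ergodicity of the Bowen--Margulis--Sullivan measure}\label{secBMS}

From now on, $\mu$ is finite and $\delta>q$.

\subsection{Energy of the measure $\nu$}

The next lemma follows from Ledrappier's dimension formula \cite{Ledrappier}. We prove it directly, by Sullivan's shadow argument as in \cite{MS}.

\begin{lem}\label{potential}
For $\nu$-almost every $\xi$, the integral $P(\xi)=\int|\xi-\eta|^{-q}\,d\nu(\eta)$ is finite.
\end{lem}

\begin{proof}
Birkhoff's theorem for the bounded function $\rho(xa_1)-\rho(x)$ shows that $\rho(xa_t)/t$ converges for $\mu$-almost every $x$. By Poincar\'e recurrence, the limit is $0$. So, by \eqref{rays}, $\dist(\xi_t,\Gamma o)=o(t)$ for $\nu$-almost every $\xi$.

In the ball model, $e^{-t}\le1-|\xi_t|\le2e^{-t}$. For $\eta\in\Sp^D$ with $|\eta-\xi|\le e^{-t}$, we therefore have
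\[
e^{\beta_\eta(o,\xi_t)}=\frac{1-|\xi_t|^2}{|\xi_t-\eta|^2}\ge\frac{e^t}{9}.
\]
Also $\nu_p\le e^{\delta\dist(p,\gamma o)}\nu_{\gamma o}$ for all $p$ and $\gamma\in\Gamma$, and $\nu_{\gamma o}$ is a probability measure. Hence
\[
(e^t/9)^\delta\,\nu\big(B(\xi,e^{-t})\big)\le\nu_{\xi_t}(\Sp^D)\le e^{\delta\dist(\xi_t,\Gamma o)}=e^{o(t)}.
\]
As $q<\delta$, it follows that $P(\xi)\le1+\sum_{t\in\N}e^{q(t+1)}\nu(B(\xi,e^{-t}))<\infty$.
\end{proof}

\subsection{Invariant null sets}

We use the classical projection theorem of Marstrand, in the form given in \cite[Theorem 9.7]{Mattila}.

\begin{theo}\label{marstrand}
Let $1\le q<D$, and let $\sigma$ be a finite compactly supported measure on $\R^D$ whose $q$-energy $\iint|v-w|^{-q}\,d\sigma(v)\,d\sigma(w)$ is finite. Then the orthogonal projection of $\sigma$ on almost every $q$-dimensional subspace is absolutely continuous.
\end{theo}

\begin{prop}\label{transfer}
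If $F$ is a $U$-invariant Borel set and $\lambda(F)=0$, then $\mu(F)=0$.
\end{prop}

\begin{proof}
Consider the slices
\[
F_{\xi,t,m}=\{v\in\R^D:\Gamma s(\xi)a_tn_vm\in F\}.
\]
Since $n_vmn_u=n_{v+mu}m$, each slice is invariant under translation by $mU$. By \eqref{BR}, for $\nu\otimes dt$-almost every $(\xi,t)$, the slice is Lebesgue-null for almost every $m$. Fix such a pair $(\xi,t)$. By \eqref{BMS}, it suffices to show that $\sigma_{\xi,t}(F_{\xi,t,m})=0$ for almost every $m$. If $q=0$, a null slice is empty, so assume $q\ge1$.

By Lemma \ref{potential}, $\nu$ is carried by the union of the sets $\{P\le j\}$, $j\in\N$, and its restriction to each of them has finite $q$-energy. The diffeomorphism defining $\sigma_{\xi,t}$ is bi-Lipschitz on bounded sets. So $\sigma_{\xi,t}$ is a countable sum of compactly supported measures of finite $q$-energy. By Theorem \ref{marstrand}, its projection on $mV$ is absolutely continuous for almost every $m$.

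For almost every $m$, the slice $F_{\xi,t,m}$ is null and $mU$-invariant, so it is the preimage under this projection of a Lebesgue-null subset of $mV$. Hence it is $\sigma_{\xi,t}$-null.
\end{proof}

\subsection{Proof of Theorem \ref{main}}

Let $F$ be a $U$-invariant Borel set. By Section \ref{ergBR}, either $F$ or its complement is $\lambda$-null. By Proposition \ref{transfer}, the same set is $\mu$-null.\qed

\end{document}
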